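\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\ct}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}{Theorem}

\begin{document}

\begin{center}
\textsc{\Large On the derivative of the Denjoy--Tichy--Uitz functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The Denjoy--Tichy--Uitz functions $g_\lambda$, $0<\lambda<1$, are singular functions, and $g_{1/2}$ is the Minkowski question-mark function. At $x=[0;a_1,a_2,\ldots]$ one has $g_\lambda'(x)=+\infty$ if a weighted mean of the partial quotients is small, and $g'_\lambda(x)=0$ if it is large. The two critical values of this mean were known for three values of $\lambda$. We find them for every $\lambda$. The upper one comes from a circle rotation: we show that codings of rotations give the fastest growth of continuants with prescribed means at odd and at even places. We also find the best constants in the remainder terms of order $\sqrt{t\log t}$ and $\sqrt t$. For some $\lambda$, in contrast with the Minkowski function, the remainder at the upper critical value can grow arbitrarily slowly. We give a criterion for this.
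\end{abstract}

\section{Introduction}
\subsection{The functions $g_\lambda(x)$}
Fix $\lambda\in(0,1)$. Put $g_\lambda(0)=0$, $g_\lambda(1)=1$ and
$$
g_\lambda\Bigl(\frac{p+p'}{q+q'}\Bigr)=(1-\lambda)\,g_\lambda\Bigl(\frac pq\Bigr)+\lambda\, g_\lambda\Bigl(\frac{p'}{q'}\Bigr)
$$
for Farey neighbours $p/q<p'/q'$. This rule determines a continuous increasing singular function on $[0,1]$. The family is due to Denjoy \cite{Den} and was found again by Tichy and Uitz \cite{TU}. The function $g_{1/2}$ is Minkowski's $?(x)$. Zhabitskaya \cite{Zh} showed that $\lambda=(3-\sqrt5)/2$ gives the limit distribution function of reduced regular continued fractions.

\subsection{Notation and parameters}
Below $x=[0;a_1,a_2,\ldots]$ is irrational, $p_t/q_t$ are its convergents, and $A_t=(a_1,\ldots,a_t)$. For a finite sequence $A$ of positive integers, $|A|$ is its length, $\overleftarrow A$ is its reversal and $\ct A$ is its continuant, so that $q_t=\ct{A_t}$. A \emph{block} is a sequence of even length. We use the standard relations
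\begin{gather}
\ct A\ct B\le\ct{A,B}\le2\ct A\ct B,\label{cut}\\
\ct{A,a,B}=\ct A\ct B\bigl(a+[0;\overleftarrow A]+[0;B]\bigr),\label{lin}\\
q_t\le\prod_{i=1}^t[a_i;a_{i+1},\ldots]\le2q_t.\label{prod}
\end{gather}
Also, if two continued fractions $[a_1;a_2,\ldots]$ share their first $n$ elements, then their logarithms differ by $O(2^{-n})$. Implied constants may depend on $\lambda$.

Let $w_i=-\log\lambda$ for odd $i$ and $w_i=-\log(1-\lambda)$ for even $i$. The weighted sums and the alternating sums of a sequence are
$$
S_x(t)=S(A_t)=\sum_{i=1}^tw_ia_i,\qquad s_t=s(A_t)=\sum_{i=1}^t(-1)^{i-1}a_i .
$$
We put $F(A)=2\log\ct A-S(A)$ and
$$
\omega=w_1+w_2,\qquad \Phi=\frac{1+\sqrt5}2,\qquad\kappa_1=2\log\Phi,\qquad K_1=\kappa_1-\frac\omega2 .
$$
Thus $K_1>0$ exactly when $\lambda(1-\lambda)>\Phi^{-4}$.

\subsection{Critical values}
The \emph{lower critical value} is the largest $\kappa$ such that $\limsup S_x(t)/t<\kappa$ implies $g'_\lambda(x)=+\infty$. The \emph{upper critical value} is the least $\kappa$ such that $\liminf S_x(t)/t>\kappa$ implies $g'_\lambda(x)=0$. The first bounds, for $?(x)$, were given by Parad\'is, Viader and Bibiloni \cite{PVB}. Dushistova and Moshchevitin obtained the exact values.

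\medskip\noindent\textbf{Theorem A} \cite{DM,DKM}. \textit{For $\lambda=1/2$ the critical values are $\kappa_1=1.388\ldots\cdot\log2$ and $4.401\ldots\cdot\log2$.}
\medskip

The problem for the family $g_\lambda$ appears in Moshchevitin's list of open problems \cite[Section 6.5]{Mo}. The new difficulty is that odd and even places have different weights. Gayfulin solved it when one weight is twice the other.

\medskip\noindent\textbf{Theorem B} \cite{G1}. \textit{For $\lambda=\Phi^{-1}$ and $\lambda=\Phi^{-2}$ the critical values are $\kappa_1$ and $\frac12\varkappa\log\Phi$, where $\varkappa\approx13.05$ is an effectively computable constant.}
\medskip

We know of no other $\lambda$ for which the problem has been solved.

\subsection{The remainder terms}
Dushistova, Kan and Moshchevitin \cite{DKM} studied how close $S_x(t)$ can stay to $\kappa_1t$ when the derivative is zero. Their construction and the later work of Gayfulin give the following answer.

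\medskip\noindent\textbf{Theorem C} \cite{DKM,G2}. \textit{Let $\lambda=1/2$ and $g'_\lambda(x)=0$. Then
$$
\limsup_{t\to\infty}\frac{S_x(t)-\kappa_1t}{\sqrt{t\log t}}\ge\sqrt{8K_1},\qquad
\liminf_{t\to\infty}\frac{\max_{u\le t}(S_x(u)-\kappa_1u)}{\sqrt{t\log t}}\ge\sqrt{2K_1},
$$
and both constants are best possible.}
\medskip

At the upper critical value of $?(x)$ the corresponding remainder has order $\sqrt t$ \cite{DKM}. The constants were improved in \cite{GK}, and optimal estimates are the subject of \cite{G3}. These papers concern only $\lambda=1/2$.

\section{Main results}
Let $P=(\alpha,\beta)\in[1,\infty)^2$, $\rho=\rho(P)=\alpha-\beta$ and $\theta\in[0,1)$. The \emph{rotation sequence} $a^{P,\theta}$ is the sequence with alternating sums
\begin{equation}\label{rot}
s_{2n}=\fl{\theta+n\rho},\qquad s_{2n+1}=\fl{\theta+\alpha+n\rho}.
\end{equation}
Its elements are $\fl\alpha$ or $\lceil\alpha\rceil$ at odd places, and $\fl\beta$ or $\lceil\beta\rceil$ at even places. Put
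\begin{gather*}
\ell(a)=\log\bigl([a_1;a_2,\ldots]\,[a_2;a_3,\ldots]\bigr),\\
\Lambda(P)=\int_0^1\ell(a^{P,\theta})\,d\theta,\qquad W(P)=\frac{w_1\alpha+w_2\beta}2 .
\end{gather*}
Truncating the continued fractions after $a_n$ turns the integral into a sum of at most $n+1$ terms, with error $O(2^{-n})$. For rational $\rho$ it is a finite linear combination of logarithms of quadratic irrationals.

\begin{theor}\label{t1}
(i) If the elements of a block $A$ of length $2n$ have mean $\alpha$ at odd places and mean $\beta$ at even places, then $\log\ct A\le n\Lambda(\alpha,\beta)$.

(ii) The function $\Lambda$ is continuous and concave. For every $\lambda$, the maximum of $W$ on the set $\{P:\Lambda(P)\ge W(P)\}$ is attained at a single point $P_\lambda$.
\end{theor}

Define
$$
\kappa_2=W(P_\lambda),\qquad \varphi_1(A)=S(A)-\kappa_1|A|,\qquad\varphi_2(A)=\kappa_2|A|-S(A).
$$

\begin{theor}\label{t2}
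For every $\lambda\in(0,1)$ the lower critical value is $\max(\kappa_1,\omega/2)$ and the upper critical value is $\kappa_2$. Moreover, $\varphi_1(A_t)\to-\infty$ implies $g'_\lambda(x)=+\infty$, and $\varphi_2(A_t)\to-\infty$ implies $g'_\lambda(x)=0$.
\end{theor}

Since $\liminf S_x(t)/t\ge\omega/2$ for all $x$, the lower critical value is trivial when $K_1\le0$.

The remainder at $\kappa_2$ depends on the arithmetic of $P_\lambda=(\alpha,\beta)$. We call $\lambda$ \emph{resonant} if $\rho=p/q$ is rational (in lowest terms, $q\ge1$) and $\vartheta=\{q\alpha\}\ne0$. In this case put
\begin{equation}\label{ends}
P_0=P_\lambda-\frac\vartheta q(1,1),\quad P_1=P_0+\frac1q(1,1),\quad
\gamma=\frac{\Lambda(P_1)-\Lambda(P_0)}{W(P_1)-W(P_0)},
\end{equation}
\begin{equation}\label{Delta}
\Delta(P)=(1-\gamma)\kappa_2+\gamma W(P)-\Lambda(P).
\end{equation}
We shall see that $0<\gamma<1$ and that $\Delta$ is non-negative and vanishes at $P_\lambda$. Let
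$$
\Gamma_\pm=\frac2q\lim_{\varepsilon\to+0}\frac{\Delta(\alpha,\beta\mp\varepsilon)}\varepsilon,\qquad
\Gamma=\min(\Gamma_+,\Gamma_-),\qquad
K_2=\frac{\omega\vartheta(1-\vartheta)}{2q(1-\gamma)}\,\Gamma .
$$
Lemma \ref{cycle} expresses $\Gamma_\pm$ through continuants. For non-resonant $\lambda$ put $K_2=0$.

Let $\X_1$ and $\X_2$ be the sets of irrational $x$ with $g_\lambda'(x)=0$ and $g'_\lambda(x)=+\infty$ respectively. Let $L_1(t)=\log t$ and $L_2(t)=1$.

\begin{theor}\label{t3}
Suppose that $j=2$, or that $j=1$ and $K_1>0$.

(i) For every $x\in\X_j$,
$$
\limsup_{t\to\infty}\frac{\varphi_j(A_t)}{\sqrt{tL_j(t)}}\ge\sqrt{8K_j},\qquad
\liminf_{t\to\infty}\frac{\max_{u\le t}\varphi_j(A_u)}{\sqrt{tL_j(t)}}\ge\sqrt{2K_j}.
$$

(ii) In each inequality the right-hand side is the infimum of the left-hand side over $\X_j$.
\end{theor}

\begin{theor}\label{t4}
Let $P_\lambda=(\alpha,\beta)$. The following conditions are equivalent.

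(i) $\alpha\in\Z+\rho\Z$.

(ii) For every function $\psi(t)\to+\infty$ there is $x\in\X_2$ such that $\kappa_2t-S_x(t)\le\psi(t)$ for all large $t$.
\end{theor}

If $K_2=0$ and (i) fails, these theorems bound the least remainder from both sides but do not give its exact order. The last theorem shows that the $\sqrt t$ law and arbitrarily slow growth both occur on intervals of parameters. Put $\xi_a=(a+\sqrt{a^2+4})/2$.

\begin{theor}\label{t5}
(i) Let $|\lambda-1/2|\le0.0029$. Then $P_\lambda=(4+\vartheta,4+\vartheta)$,
$$
\gamma=\frac4\omega\log\frac{\xi_5}{\xi_4},\qquad\vartheta=\frac{4(\log\xi_4-\omega)}{\omega(1-\gamma)},
$$
$$
K_2=\frac{\omega\vartheta(1-\vartheta)}{2(1-\gamma)}
\Bigl(2\log\frac{2\sqrt{145}}{12+\sqrt{145}}-\frac\gamma2|w_1-w_2|\Bigr)>0 .
$$

(ii) The conditions of Theorem \ref{t4} hold for $\lambda=\Phi^{-1}$, for $\lambda=\Phi^{-2}$, and for all $\lambda$ sufficiently close to $0$ or to $1$.
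\end{theor}

We claim nothing new for $\lambda=1/2$. Theorem \ref{t1} rests on the fact that $\log\ct A$ is a supermodular function of the alternating sums. That such a property makes rounded linear sequences optimal is an idea of Hajek \cite{Ha}; see \cite{FM,Mu} for its relation to discrete midpoint convexity. The reduction of the remainder to a minimax problem, and the factors $\sqrt8$ and $\sqrt2$ that solve it, are taken from Gayfulin \cite{G2}. We prove the versions that we need.

\section{Auxiliary lemmas}
\subsection{Increment lemma}
The next lemma extends estimates of \cite{DKM,G1,G2} to all $\lambda$.

\begin{lem}\label{der}
Put $u_n=q_n^2e^{-S_x(n)}=e^{F(A_n)}$ and $v_n=q_nq_{n-1}e^{-S_x(n)}$. Then $g'_\lambda(x)=0$ if and only if $u_n\to0$, and $g'_\lambda(x)=+\infty$ if and only if $v_n\to\infty$.
\end{lem}
\begin{proof}
We write the ends of an interval $I$ in either order. Let $g(I)$ be the increment of $g_\lambda$ on $I$, and call $g(I)/|I|$ the slope. The mediant divides the increment on a Farey interval into the parts $e^{-w_1}$ (left) and $e^{-w_2}$ (right). For large $n$ put
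$$
r_n=\frac{p_n}{q_n},\qquad y(\xi)=\frac{\xi p_{n-1}+p_{n-2}}{\xi q_{n-1}+q_{n-2}} .
$$
Then $x=y(\zeta)$ with $a_n<\zeta<a_n+1$, and
$g([r_{n-1},y(k)])=\lambda^{-1}e^{-S_x(n-1)-w_nk}$ for integers $k\ge0$. The intervals $[r_n,y(a_n+1)]$ and $[r_{n-1},r_n]$ contain $x$ and have slopes $\asymp u_n$ and $\asymp v_n$. So both conditions are necessary.

Every $y\ne x$ close to $x$ equals $y(\xi)$ with $0<\xi\le a_n$ for some large $n$. Suppose first that $\xi\le a_n-\frac12$, and let $k=\lceil\xi\rceil$. The interval $[x,y]$ lies in $[r_{n-1},y(k-1)]$. It contains $[y(k),y(k+1)]$ if $k<a_n$, and $[y(k-\frac12),y(k)]$ if $k=a_n$. Hence its slope is
$$
\asymp\frac{a_n}{a_n-k+1}\,q_{n-1}(\xi q_{n-1}+q_{n-2})\,e^{-S_x(n-1)-w_nk}.
$$
The first factor lies between $1$ and $k$. Thus the slope is $\ll u_{n-1}$. It is $\gg v_{n-1}$ for $k=1$ and $\gg v_n$ for $k\ge2$.

Otherwise $a_n-\frac1z<\xi\le a_n-\frac1{z+1}$ for an integer $z\ge2$, or $\xi=a_n$ and we put $z=\infty$. The Farey interval $[r_n,y(a_n-\frac1z)]$ has length $\asymp1/(zq_n^2)$ and increment $\asymp e^{-S_x(n)-w_nz}$. With $a=a_{n+1}$, the interval $[x,r_n]$ has length $\asymp1/(aq_n^2)$ and increment $\asymp e^{-S_x(n+1)}$. So the slope on $[x,y]$ is
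$$
\asymp u_n\min(a,z)\bigl(e^{-w_{n+1}a}+e^{-w_nz}\bigr)\ll u_n .
$$
It is also $\gg u_nae^{-w_{n+1}a}\asymp v_{n+1}$: use the first exponential if $2w_nz\ge w_{n+1}a$, and the second one otherwise. So both conditions are sufficient.
\end{proof}

In particular, $x\in\X_2$ implies $F(A_t)\to+\infty$. The converse holds if the $a_i$ are bounded.

\subsection{Continuant upper estimate}
\begin{lem}\label{mid}
Let $A,A'$ be sequences of length $t$ with alternating sums $s_i,s'_i$. Let $A^-,A^+$ have the alternating sums $\fl{(s_i+s_i')/2}$ and $\lceil(s_i+s'_i)/2\rceil$. Put $u_i=s_i-s_i'$ and $b_i=\max(a_i,a_i')$. Then $A^\pm$ consist of positive integers, and
\begin{equation}\label{gain}
\log\frac{\ct{A^-}\ct{A^+}}{\ct A\ct{A'}}\ge\sum_{\substack{2\le i<j\le t-2\\|u_i-u_j|\ge2}}\frac1{16\ct{b_{i-1},\ldots,b_{j+2}}^2}.
\end{equation}
\end{lem}
\begin{proof}
Consider $f(s)=\log\ct{a_1,\ldots,a_t}$ on the convex set of real vectors $s=(s_0,\ldots,s_t)$ with $a_i=(-1)^{i-1}(s_i-s_{i-1})\ge1$. Adding a constant to all $s_i$ does not change $f$. Put $q'_j=\ct{a_{j+1},\ldots,a_t}$ and $q_{-1}=q'_{t+1}=0$. By \eqref{lin} and Euler's identity
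$$
q_t\ct{a_{i+1},\ldots,a_{j-1}}-q_{j-1}q'_i=(-1)^{j-i-1}q_{i-1}q'_j\qquad(i<j),
$$
we have $\partial^2f/\partial a_i\partial a_j=(-1)^{j-i-1}(q_{i-1}q_j'/q_t)^2$ for $i\le j$. Since $\partial/\partial s_i=(-1)^{i-1}(\partial/\partial a_i+\partial/\partial a_{i+1})$, it follows that
\begin{equation}\label{hess}
f_{ij}:=\frac{\partial^2f}{\partial s_i\partial s_j}=\frac{(q_i^2-q_{i-1}^2)(q_j'^2-q_{j+1}'^2)}{q_t^2}\ge0\qquad(0\le i<j\le t).
\end{equation}
If $2\le i<j\le t-2$, then $q_i-q_{i-1}\ge q_{i-2}$ and $q'_j-q'_{j+1}\ge q'_{j+2}$. So \eqref{cut} gives
\begin{equation}\label{hess2}
f_{ij}\ge\bigl(4\ct{a_{i-1},\ldots,a_{j+2}}\bigr)^{-2}.
\end{equation}

Suppose that $\max u_i-\min u_i\ge2$. Add an integer to all $s_i'$ so that $u=s-s'$ has entries of both signs. Replace $s,s'$ by their coordinatewise maximum and minimum. If $u^+,u^-$ are the positive and negative parts of $u$, then $f(s)+f(s')$ increases by
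$$
\int_0^1\!\!\int_0^1\sum_{i\ne j}u_i^+u_j^-f_{ij}\bigl(\min(s,s')+yu^++zu^-\bigr)\,dy\,dz .
$$
The step replaces $u$ by $|u|$. It lowers $\max u_i-\min u_i$, increases no difference $|u_i-u_j|$, and preserves all sums $a_i+a'_i$. Hence the $i$th elements stay between their two original values, on the parallelogram of integration as well.

After finitely many steps $\max u_i-\min u_i\le1$, and the two sequences are $A^-$ and $A^+$ in some order. For each pair $i,j$ in \eqref{gain}, the difference $|u_i-u_j|$ drops at some step. At that step $u_iu_j\le-1$. Now \eqref{hess} and \eqref{hess2} give \eqref{gain}.
\end{proof}

Let $T$ be the shift by two places on the space of infinite sequences of positive integers. For a $T$-invariant probability measure $\nu$ put $P(\nu)=(\int a_1d\nu,\int a_2d\nu)$. When these means are finite, \eqref{prod} gives
$$
\chi(\nu):=\int\ell\,d\nu=\lim_{n\to\infty}\frac1n\int\log\ct{A_{2n}}\,d\nu .
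$$
Let $\nu_P$ be the law of $a^{P,\theta}$ for uniformly distributed $\theta$. The shift acts by $\theta\mapsto\{\theta+\rho\}$. So $\nu_P$ is invariant, $P(\nu_P)=P$ and $\chi(\nu_P)=\Lambda(P)$.

\begin{lem}\label{meas}
If $P(\nu)=P$, then $\chi(\nu)\le\Lambda(P)$, with equality only for $\nu=\nu_P$.
\end{lem}
\begin{proof}
The invariant measures with $P(\nu)\le P$ coordinatewise form a weakly compact set. The functional $\chi$ is continuous on it, because $0\le\ell\le\log((a_1+1)(a_2+1))$ is continuous and uniformly integrable. It suffices to show that every maximizer $\nu$ equals $\nu_P$.

First, $P(\nu)=P$. Otherwise we could add $1$ independently, with small probability, to the elements of one parity. By \eqref{lin} this would increase $\chi$.

Take independent sequences $a,a'$ with law $\nu$, and an independent uniform $\epsilon\in\{0,1\}$. The sequence with alternating sums $\fl{(s_i+s'_i+\epsilon)/2}$ has means $P$. Its law is invariant, since shifting replaces $\epsilon$ by $\epsilon+s_2+s_2'$ modulo $2$. Suppose that $|u_i-u_j|\ge2$ with positive probability for some $0\le i<j$. The pairs $(i+2k,j+2k)$, $k\ge1$, then contribute equal positive amounts to the expectation of \eqref{gain}. So the new law has larger $\chi$, which is impossible.

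Since $u_0=0$, any two atoms of the law of $(s_0,\ldots,s_t)$ therefore differ by a vector with entries in $\{0,1\}$ or in $\{0,-1\}$. Thus $s_i$ takes at most two consecutive values, and its law is determined by its mean. The atoms are totally ordered, so
$$
\nu(s_i\le k_i\text{ for all }i\le t)=\min_{i\le t}\nu(s_i\le k_i).
$$
By \eqref{rot} the measure $\nu_P$ has the same properties and the same means. Hence $\nu=\nu_P$.
\end{proof}

For a block $A$ of length $2n$, let $\nu_A$ be the uniform measure on the $T$-orbit of the periodic sequence $A^\infty$, and put $\mu(A)=e^{n\chi(\nu_A)}$. This is the larger eigenvalue of the product of the matrices $\left(\begin{smallmatrix}a_i&1\\1&0\end{smallmatrix}\right)$. By \eqref{prod}, $\ct A\le\mu(A)\le2\ct A$.

\subsection{Proof of Theorem \ref{t1}}\label{pf1}
Statement (i) is Lemma \ref{meas} for $\nu_A$. The same lemma for mixtures of $\nu_P$ and $\nu_{P'}$ shows that $\Lambda$ is concave. For almost every $\theta$ each element of $a^{P,\theta}$ is constant near a given $P$, so $\Lambda$ is continuous by dominated convergence.

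In a rotation sequence $a_1\le2a_3$, hence $a_1a_2\le e^\ell\le a_1a_2+3$. The mean of $a_1a_2$ is at most $\alpha\beta+\frac14$. Therefore
\begin{equation}\label{crude}
\fl\alpha\fl\beta\le e^{\Lambda(P)}\le\alpha\beta+4\le\frac{W(P)^2}{w_1w_2}+4 .
\end{equation}
So the concave function $\Psi(y)=\max\{\Lambda(P):W(P)=y\}$ is unbounded above and is $O(\log y)$ at infinity.

For $\lambda\le1/2$ take $b=\fl{1/\lambda}\ge2$. Then
\begin{equation}\label{good}
e^{2W(1,b)}=\lambda^{-1}(1-\lambda)^{-b}\le4(b+1)<(b+2)^2-3<\mu(1,b)^2=e^{2\Lambda(1,b)} .
\end{equation}
For $\lambda>1/2$ exchange the parities. Thus $\Psi(y_0)>y_0$ for some $y_0>\omega/2$. It follows that the maximum $\kappa_2$ exists and that $\Psi(\kappa_2)=\kappa_2>y_0$.

Suppose that the maximum is attained at $P$ and at $P'$. Then $\Lambda=\kappa_2$ on the segment between them, and Lemma \ref{meas} gives $\nu_{(P+P')/2}=(\nu_P+\nu_{P'})/2$. Comparing the almost sure limits of $s_{2n}/n$, we get $\rho(P)=\rho(P')$. Since $W(P)=W(P')$, we have $P=P'$. \qed

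\subsection{The defect of a block}
Fix a supporting line of $\Psi$ at $\kappa_2$, and let $\gamma$ be its slope. Then $\gamma>0$ because $\Psi$ is unbounded, and $\gamma<1$ because $\Psi(y_0)>y_0$. Define $\Delta$ by \eqref{Delta}. It is convex and non-negative, and $\Delta(P_\lambda)=0$. In Section \ref{two} we check that $\gamma$ agrees with \eqref{ends} for resonant $\lambda$.

The \emph{defect} of $A$ is
$$
D(A)=(1-\gamma)\kappa_2|A|+\gamma S(A)-2\log\ct A .
$$
For a block, let $D^\circ(A)$ be the same expression with $\mu(A)$ in place of $\ct A$. We have
\begin{equation}\label{FD}
(1-\gamma)\varphi_2(A)=F(A)+D(A).
\end{equation}
For blocks $A,B$, Lemma \ref{meas} and \eqref{cut} give
\begin{gather}
D(A)\ge D^\circ(A)\ge|A|\,\Delta(P(\nu_A))\ge0,\label{Dpos}\\
D(A,B)\ge D(A)+D(B)-2\log2 .\label{Dadd}
\end{gather}
We call the sequences $a^{P_\lambda,\theta}$ \emph{critical} and write $\nu_*=\nu_{P_\lambda}$.

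\begin{lem}\label{crit}
Let $a$ be a critical sequence, and put $z_i=(e^{\gamma w_i/2}-1)^{-1}$.

(i) $D(A_{2n})\le4\log2$ for all $n$.

(ii) For $i\ge2$ we have $z_i\le a_i+\frac1{a_{i-1}}+\frac1{a_{i+1}}$. If $a_i\ge2$, then also $z_i\ge a_i-1+\frac1{a_{i-1}+1}+\frac1{a_{i+1}+1}$.
\end{lem}
\begin{proof}
By \eqref{prod}, $\int D(A_{2N})d\nu_*\le2\log2$ for all $N$. Every initial block $B$ of a critical sequence has positive probability, because \eqref{rot} is right-continuous in $\theta$.

(i) Cut $A_{N|B|}$ into $N$ parts of equal length. If $k$ of them equal $B$, then $D(A_{N|B|})\ge k(D(B)-4\log2)$ by \eqref{Dpos} and \eqref{Dadd}. The expectation of $k$ tends to infinity with $N$, so $D(B)\le4\log2$.

(ii) Suppose that the first inequality fails. By \eqref{lin}, increasing $a_i$ by $1$ lowers the defect by at least a positive constant, whatever the elements other than $a_{i-1},a_i,a_{i+1}$ are. Make this change at all places of the same parity where this triple occurs in $A_{2N}$. For large $N$ the expected defect becomes negative, contrary to \eqref{Dpos}. For the second inequality, decrease $a_i$ instead.
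\end{proof}

\begin{lem}\label{limit}
If $A$ runs through blocks with $|A|\to\infty$, $\varphi_2(A)=o(|A|)$ and $D(A)=o(|A|)$, then $\nu_A\to\nu_*$ weakly.
\end{lem}
\begin{proof}
We have $W(P(\nu_A))\to\kappa_2$ and $\chi(\nu_A)\to\kappa_2$. As in Lemma \ref{meas}, these measures lie in a compact set on which $\chi$ is continuous. A limit point $\nu$ with means $P$ satisfies $W(P)\le\kappa_2$. Hence
$$
\kappa_2=\chi(\nu)\le\Lambda(P)\le(1-\gamma)\kappa_2+\gamma W(P)\le\kappa_2 .
$$
Equality holds throughout, so $P=P_\lambda$ and $\nu=\nu_*$.
\end{proof}

\section{Block structure in the resonant case}
In this section $\lambda$ is resonant, $P_\lambda=(\alpha,\beta)$ and $q\alpha=m+\vartheta$ with $m\in\Z$.

\subsection{The two periods}\label{two}
For integers $k,l$ with $l-k\in\{m,m+1\}$ put
\begin{equation}\label{kl}
s_{2n}=\Bigl\lfloor\frac{k+np}q\Bigr\rfloor,\qquad s_{2n+1}=\Bigl\lfloor\frac{l+np}q\Bigr\rfloor\qquad(n\in\Z).
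\end{equation}
The sequence $a_i=(-1)^{i-1}(s_i-s_{i-1})$ has least even period $2q$. The shift $T$ adds $p$ to both $k$ and $l$, while adding $q$ to both leaves $a$ unchanged. So, up to even shifts, there are two such sequences. We denote them by $U^\infty$ (for $l-k=m$) and $V^\infty$ (for $l-k=m+1$), where $|U|=|V|=2q$. Their means are $P_0$ and $P_1$, and hence
\begin{equation}\label{UV}
\varphi_2(U)=\vartheta\omega,\qquad\varphi_2(V)=-(1-\vartheta)\omega .
\end{equation}

For $P=(1-y)P_0+yP_1$ with $0\le y\le1$, the sequence $a^{P,\theta}$ corresponds to $k=\fl{q\theta}$ and $l=\fl{q\theta+m+y}$. Thus $\nu_P=(1-y)\nu_U+y\nu_V$, and $\Delta$ is affine on the segment $[P_0,P_1]$. It is non-negative and has a zero inside the segment, so
\begin{equation}\label{zero}
\Delta=0\text{ on }[P_0,P_1],\qquad D^\circ(U)=D^\circ(V)=0 .
\end{equation}
In particular, $\gamma$ is given by \eqref{ends}.

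\subsection{The cost of changing the period}
\begin{lem}\label{charge}
For every $P$ we have $\Delta(P)\ge\frac q2\Gamma\,|\rho(P)-p/q|$. For every block $B$ we have $D^\circ(B)\ge\Gamma\,\bigl|qs(B)-p|B|/2\bigr|$.
\end{lem}
\begin{proof}
The point $P_\lambda$ is interior to $[1,\infty)^2$. The directional derivative of the convex function $\Delta$ at this point is sublinear. By \eqref{zero} it vanishes at $\pm(1,1)$, so it depends only on the difference of the two coordinates of the direction. Its values at $(0,\mp1)$ are $q\Gamma_\pm/2$. Convexity gives the first inequality, and \eqref{Dpos} then gives the second.
\end{proof}

\begin{lem}\label{cycle}
For each sign there are blocks $X,Y$ with the following property. Let $Z_i=(U^{n_i},X,V^{n_i'},Y)$. If an initial block $A$ of $(Z_1,Z_2,\ldots)$ ends in $Z_r$, then
\begin{equation}\label{cyc}
D(A)=r\Gamma_\pm+O\Bigl(1+\sum_{i\le r}2^{-\min(n_i,n'_i)}\Bigr).
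\end{equation}
In particular, $\Gamma_\pm=\lim_{n\to\infty}D^\circ(U^n,X,V^n,Y)$.
\end{lem}
\begin{proof}
The rotation sequences of the point $(\alpha,\beta\mp\varepsilon)$ are given by \eqref{kl} with the variable parameters
$$
k=\fl{q\theta\pm qn\varepsilon},\qquad l=\fl{q\theta+q\alpha\pm qn\varepsilon}.
$$
For small $\varepsilon$ these change by $\pm1$ in turn, at intervals $\gg1/\varepsilon$. Each changes with frequency $q\varepsilon$.

A unit change of $k$ affects \eqref{kl} only for $n$ in one residue class modulo $q$. So we may regard it as happening at the next $n$ of this class. After an even shift and the addition of a constant to $s$, it becomes a change of $k$ between $-1$ and $0$ at $n=0$. The same applies to $l$. Hence, for a fixed sign, all passages from $U^\infty$ to $V^\infty$ look the same, and so do all passages back. This defines $X$ and $Y$. Apart from an initial block, our rotation sequences have the form $(Z_1,Z_2,\ldots)$ with $n_i,n'_i\gg1/\varepsilon$.

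By \eqref{prod}, $D(A_{2n})=\sum_{i=0}^{n-1}d(T^ia)+O(1)$, where
$$
d(a)=2(1-\gamma)\kappa_2+\gamma(w_1a_1+w_2a_2)-2\ell(a).
$$
By \eqref{zero}, the sum of $d$ over a copy of $U$ followed by $n$ more copies is $O(2^{-n})$. So its sum over $(U^n,X)$, followed by $V^{n'}$, is a constant plus $O(2^{-n}+2^{-n'})$, and the partial sums are bounded. The same holds for $(V^{n'},Y)$ followed by copies of $U$. This proves \eqref{cyc} with some constant $\Gamma'$ in place of $\Gamma_\pm$.

Apply this to the rotation sequences above and average over $\theta$. The mean of $d$ is $2\Delta(\alpha,\beta\mp\varepsilon)$, so this number equals $q\varepsilon(\Gamma'+o(1))$. Hence $\Gamma'=\Gamma_\pm$.
\end{proof}

Call $c$ a \emph{centre} of a two-sided sequence if $a_{c-i}=a_{c+i}$ for all $i$. For any sequence put $I(c)=q(s_c+s_{c-1})-pc$. Note that $I(c)\equiv qa_c+pc\pmod2$.

\begin{lem}\label{centre}
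Both $U^\infty$ and $V^\infty$ have centres. The values of $I$ at a centre of $U^\infty$ and at a centre of $V^\infty$ have different parities.
\end{lem}
\begin{proof}
The substitution $s_i\mapsto-s_{1-i}$ replaces $a_i$ by $a_{2-i}$. In \eqref{kl} it replaces $(k,l)$ by $(q-1-l,q-1-k)$, which preserves $l-k$. So $a_{2-i}=a_{i+2r}$ for some $r$ and all $i$, and $r+1$ is a centre.

Put $y_i=qs_i-pi/2$. This sequence has period $2q$ and mean $\frac12(k+l-q+1-p/2)$. At a centre $c$ we have $y_{c+i}+y_{c-1-i}=I(c)+p/2$ for all $i$. Averaging over $i$ gives $I(c)=k+l-q+1-p$. The parity of $k+l$ distinguishes $U$ from $V$.
\end{proof}

\section{Key lemmas}
In Lemmas \ref{strip}--\ref{build} we assume either that $j=1$ and $K_1>0$, or that $j=2$ and $\lambda$ is resonant. Put
$$
G_1=-F,\quad E_1(A)=2\log\ct A-\kappa_1|A|,\qquad G_2=\frac F{1-\gamma},\quad E_2=\frac D{1-\gamma}.
$$
Then $\varphi_j=G_j+E_j$. By Lemma \ref{der}, $G_j(A_t)\to+\infty$ for $x\in\X_j$. From $\ct A\ge\Phi^{|A|-1}$, \eqref{cut}, \eqref{Dpos} and \eqref{Dadd} we get, for all blocks,
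\begin{equation}\label{E}
E_j(A)\ge-O(1),\qquad E_j(A,B)\ge E_j(A)+E_j(B)-O(1).
\end{equation}
The \emph{width} of a block is the difference between the largest and the least value of $\varphi_j$ on its initial blocks, including the empty one.

\begin{lem}\label{strip}
Let $A$ run through blocks of width at most $H$, where $H\to\infty$ and $|A|/H\to\infty$. Then
$$
E_j(A)\ge(K_j-o(1))\,L_j(H^2)\frac{|A|}H .
$$
\end{lem}
\begin{proof}
Let $j=1$. Start from a sequence of ones and raise the elements one at a time. By \eqref{lin},
$\ct A\ge\Phi^{|A|-1}\prod(1+(a_i-1)/3)$.
The numbers $y_i=w_i(a_i-1)$ lie in $[0,H']$, where $H'=H+2\kappa_1$, and their sum is $K_1|A|+O(H)$. By concavity,
$$
\log\Bigl(1+\frac{a_i-1}3\Bigr)\ge\frac{y_i}{H'}\log\Bigl(1+\frac{H'}{3\omega}\Bigr).
$$
Summing over $i$ proves the claim.

Let $j=2$. We may assume that $\Gamma>0$ and that $D(A)=O(|A|/H)$. Lemma \ref{limit} then gives $\nu_A\to(1-\vartheta)\nu_U+\vartheta\nu_V$.

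\emph{Step 1: the number of changes.} Fix $N\ge2q$ and one centre of each of $U^\infty$ and $V^\infty$. Call a place of $A$ a \emph{$U$-mark} if it has the same parity as the chosen centre of $U^\infty$ and the same elements within distance $N$. Define $V$-marks likewise. Any $2q$ consecutive elements distinguish $U^\infty$ from $V^\infty$ by their sum. So marks of different types are more than $N$ apart. Marks of the same type are at least $2q$ apart, as $2q$ is the least even period.

By weak convergence there are $(1-\vartheta+o(1))|A|/(2q)$ marks of type $U$ and $(\vartheta+o(1))|A|/(2q)$ of type $V$. The segments of length $2q$ that follow the marks are disjoint, and they leave $o(|A|)$ places uncovered. By \eqref{UV} and $\varphi_2(A)=o(|A|)$, the terms $\kappa_2-w_ia_i$ at uncovered places have sum $o(|A|)$. These terms are bounded above, so the sum of their absolute values is $o(|A|)$ too.

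Suppose that the $U$-marks form $r$ maximal runs in the list of all marks. Along each run $\varphi_2$ rises by at most $H+O(1)$. By \eqref{UV},
\begin{equation}\label{runs}
r\ge(1-o(1))\frac{\omega\vartheta(1-\vartheta)}{2q}\cdot\frac{|A|}H .
\end{equation}
Choose marks $c_0<\dots<c_k$ of alternating types, with $k=2r-2$.

\emph{Step 2: the cost of a change.} Extend the part of $A$ from $c_{i-1}$ to $c_i$ to a periodic sequence by reflecting it in both end places. Reflection preserves the parity of places. Let $B_i$ be a period of length $2(c_i-c_{i-1})$ that starts at an odd place. Then
$$
qs(B_i)-p|B_i|/2=I(c_i)-I(c_{i-1}).
$$
This number is odd by Lemma \ref{centre}. So $D^\circ(B_i)\ge\Gamma$ by Lemma \ref{charge}.

Since $A$ is symmetric within distance $N$ of each mark,
$$
\log\mu(B_i)=\sum_{c_{i-1}\le n<c_i}\log[a_n;a_{n+1},\ldots]+\sum_{c_{i-1}<n\le c_i}\log[a_n;a_{n-1},\ldots]+O(2^{-N}),
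$$
where the continued fractions are read in $A$. Let $A'$ be the shortest block in $A$ that starts at an odd place and covers $[c_0,c_k]$. Summing over $i$ and using \eqref{prod}, we obtain
$$
2D(A')=\sum_{i=1}^kD^\circ(B_i)+O(1+k2^{-N}),
$$
with constants independent of $N$. Also $D(A)\ge D(A')-4\log2$. Thus $D(A)\ge(r-1)(\Gamma-O(2^{-N}))-O(1)$. Apply \eqref{runs} and let $N\to\infty$.
\end{proof}

The next lemma is the minimax argument of \cite{G2}, stated in terms of widths.

\begin{lem}\label{minimax}
Both inequalities of Theorem \ref{t3}(i) hold for $x\in\X_j$.
\end{lem}
\begin{proof}
We omit the index $j$, write $E(t)=E(A_t)$ and $\varphi(t)=\varphi(A_t)$, and put $R(t)=\sqrt{tL(t)}$. All times are even, and constants may depend on $x$. Since $\varphi(t)\to+\infty$, we may assume that $K>0$. As $G$ is bounded below, \eqref{E} gives $\varphi(t)\ge E(u)-O(1)$ for $t\ge u$. So the block $(a_{u+1},\ldots,a_v)$ has width at most
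\begin{equation}\label{width}
\max_{t\le v}\varphi(t)-E(u)+O(1).
\end{equation}

Suppose that $c>0$ and $\varphi(t)\le cR(t)$ for large $t$. Then $b=\liminf E(t)/R(t)$ lies in $[0,c]$. Fix $0<\sigma<1$. Let $v\to\infty$ with $E(v)/R(v)\to b$, and take $u\sim\sigma^2v$. Then $E(u)\ge(b\sigma-o(1))R(v)$. Lemma \ref{strip}, \eqref{E} and \eqref{width} give
$$
b-b\sigma\ge\frac{K(1-\sigma^2)}{c-b\sigma}.
$$
Divide by $1-\sigma$ and let $\sigma\to1$. We get $2K\le b(c-b)\le c^2/4$, which proves the first inequality.

Now suppose that $\max_{u\le t}\varphi(u)\le cR(t)$ for infinitely many $t$. Fix $n$ and put $t_i=2\fl{it/(2n)}$. Along a subsequence the numbers $c-E(t_i)/R(t)$ have limits $c=y_0\ge y_1\ge\dots\ge y_n\ge0$. Apply Lemma \ref{strip} between $t_i$ and $t_{i+1}$ with $H=(y_i+\eta)R(t)$, and let $\eta\to+0$. For $i<n$ this gives
$$
y_i(y_i-y_{i+1})\ge K/n .
$$
Hence $y_i^2-y_{i+1}^2\ge K/n$, and so $y_i^2\ge(n-i)K/n$. Therefore
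$$
y_{i+1}^2\le\Bigl(y_i-\frac K{ny_i}\Bigr)^2\le y_i^2-\frac{2K}n+\frac K{n(n-i)} .
$$
Summing, we get $c^2\ge2K-K(1+\log n)/n$. Let $n\to\infty$.
\end{proof}

The two choices of heights in the next proof follow the constructions of \cite{DKM} and \cite{G2}.

\begin{lem}\label{build}
Let $K>K_j$. There is a point of $\X_j$ for which the first limit in Theorem \ref{t3} is at most $\sqrt{8K}$, and a point for which the second is at most $\sqrt{2K}$.
\end{lem}
\begin{proof}
Given positive heights $h_k\to\infty$, we build the sequence of partial quotients in cycles $k=2,3,\ldots$

For $j=1$, the $k$th cycle begins with $(\lceil h_k/w_1\rceil,1)$. Then we append pairs $(1,1)$ until $G_1\le\sqrt{k+1}$. The first pair adds $2\log h_k+O(1)$ to $E_1$ and $h_k-2\log h_k+O(1)$ to $G_1$. A run of $n$ ones adds $O(1)$ to $E_1$ and $-K_1n+O(1)$ to $G_1$. Put $\tau=1/K_1$.

For $j=2$, take $X,Y$ from Lemma \ref{cycle} for a sign with $\Gamma_\pm=\Gamma$. In the $k$th cycle we append copies of $U$ until $G_2\ge\sqrt k+h_k$, then $X$, then copies of $V$ until $G_2\le\sqrt{k+1}$, and then $Y$. By \eqref{UV} and \eqref{zero}, $U^n$ adds $n\vartheta\omega+O(1)$ to $G_2$, and $V^n$ adds $-n(1-\vartheta)\omega+O(1)$. Put $\tau=2q/(\omega\vartheta(1-\vartheta))$, so that $K_2\tau=\Gamma/(1-\gamma)$.

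In both cases the $k$th cycle has length $(\tau+o(1))h_k$, and throughout it
$$
\sqrt k-O(1)\le G_j\le\sqrt k+h_k+O(1),\qquad E_j\le K\tau\sum_{i\le k}L_j(h_i^2)+O(1).
$$
For $j=2$ the last bound follows from \eqref{cyc}. By Lemma \ref{der} the resulting number lies in $\X_j$. Put $b_k=K\tau L_j(k^2)$.

First take $h_k=kb_k$. In the $k$th cycle $t\sim\tau k^2b_k/2$ and
$$
\varphi_j(A_t)\le(2+o(1))kb_k\sim\sqrt{8KtL_j(t)} .
$$
Next take $h_k=(N-k+\sqrt N)b_N$, where $N$ is the least factorial with $N\ge k$. If $N$ is a factorial, the $N$th cycle ends at a time $t\sim\tau N^2b_N/2$, and
$$
\max_{u\le t}\varphi_j(A_u)\le(1+o(1))Nb_N\sim\sqrt{2KtL_j(t)} .
$$
This proves the lemma.
\end{proof}

It remains to treat non-resonant $\lambda$. For a critical sequence, \eqref{rot} gives
\begin{equation}\label{disc}
\varphi_2(A_{2n})=\omega\sum_{k=0}^{n-1}\bigl(\{\theta+\alpha+k\rho\}-\{\theta+k\rho\}\bigr)+O(1).
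\end{equation}
The sum equals $n\{\alpha\}$ minus the number of $k<n$ with $\{\theta+k\rho\}\ge1-\{\alpha\}$.

\begin{lem}\label{nonres}
If $\alpha\in\Z+\rho\Z$, then condition (ii) of Theorem \ref{t4} holds. If $\lambda$ is non-resonant and $\varepsilon>0$, then there is $x\in\X_2$ with $\varphi_2(A_t)\le\varepsilon\sqrt t$ for all large $t$.
\end{lem}
\begin{proof}
We take $x=[0;C,B_1,C,B_2,\ldots]$. Here the $B_k$ are initial blocks of critical sequences with $|\varphi_2(B_k)|\le c$, where $c$ depends only on $\lambda$. By \eqref{FD} and Lemma \ref{crit}(i), $F(B_k)\ge-c-4\log2$. By \eqref{good} we can fix a block $C$, a power of a block of length two, with $F(C)\ge c+4\log2+1$. Since $F(A,B)\ge F(A)+F(B)$ for blocks, at the end of $B_k$ we have
$$
F\ge k,\qquad\varphi_2\le c'k,\qquad\text{where } c'=c+|\varphi_2(C)| .
$$

If $\alpha\in\Z+\rho\Z$, the sum in \eqref{disc} telescopes, and $\varphi_2$ is bounded on all initial blocks of critical sequences. So the lengths of the $B_k$ may be chosen freely. By Lemma \ref{crit}(i), the two estimates hold throughout $(C,B_k)$ up to $O(1)$. Then $x\in\X_2$, and $\varphi_2(A_t)\le\psi(t)$ for large $t$ if the lengths grow fast enough.

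In the remaining non-resonant case $\rho$ is irrational and $\alpha\notin\Z+\rho\Z$. Then no two of the functions \eqref{rot} jump at the same $\theta$. So $\varphi_2(A_{2n})$ is a step function of $\theta$ with mean zero and with jumps at most $\omega$. Hence, for any positive integer $M$, we can choose $B_k$ of length $2Mk$ with $c=\omega$. By uniform distribution, \eqref{disc} is $o(n)$ uniformly in $\theta$. Thus throughout $(C,B_k)$ we have
$$
F\ge k-o(k),\qquad\varphi_2\le(c'+o(1))k,\qquad t\sim Mk^2 .
$$
The constant $c'$ does not depend on $M$. Take $M>(c'/\varepsilon)^2$.
\end{proof}

\section{Proof of Theorems \ref{t2} and \ref{t3}}
\begin{proof}[Proof of Theorem \ref{t3}]
For $j=1$, and for $j=2$ with resonant $\lambda$, apply Lemmas \ref{minimax} and \ref{build}. Let $j=2$ and let $\lambda$ be non-resonant, so that $K_2=0$. For $x\in\X_2$ we have $\varphi_2(A_{2n})\to+\infty$ by \eqref{FD} and \eqref{Dpos}. This gives (i), and Lemma \ref{nonres} gives (ii).
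\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We have $v_t\gg e^{-\varphi_1(A_t)}$. Also $F(A_t)\le(1-\gamma)\varphi_2(A_t)$ for even $t$, and $F(A_{t+1})\le F(A_t)+O(1)$. So both implications follow from Lemma \ref{der}.

Theorem \ref{t3}(ii) provides $x\in\X_j$ with $\varphi_j(A_t)\le O(\sqrt{t\log t})$, and $\varphi_j(A_{2n})\to+\infty$ for this $x$. Hence $S_x(t)/t\to\kappa_j$. This identifies the upper critical value, and the lower one when $K_1>0$.

If $K_1\le0$, put a fixed large integer $b$ at the places $2,4,8,\ldots$ and ones elsewhere. For the sequence of ones $F$ is bounded above, and each $b$ adds at most $2\log b-w_2(b-1)<0$ to it. Thus $g'_\lambda(x)=0$, while $S_x(t)/t\to\omega/2$.
\end{proof}

\section{Proof of Theorems \ref{t4} and \ref{t5}}
\subsection{Slow growth of the remainder}
We use Kesten's theorem \cite{Ke}: if $\rho$ is irrational, $J\subset[0,1)$ is a half-open interval, and $\#\{k<n:\{k\rho\}\in J\}-n|J|$ is bounded, then $|J|\in\Z+\rho\Z$.

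\begin{proof}[Proof of Theorem \ref{t4}]
By Lemma \ref{nonres}, (i) implies (ii). Assume (ii), and consider the non-decreasing function
$$
\psi_0(t)=\inf_x\ \max_{u\le t}\ \max\bigl(\varphi_2(A_u),-F(A_u)\bigr).
$$
For each $x\in\X_2$ the values $-F(A_u)$ are bounded above. If $\psi_0$ were unbounded, condition (ii) with $\psi=\psi_0/2$ would contradict its definition. So $\psi_0<c$ for a constant $c$.

Given $A_{u-1}$, only finitely many values of $a_u$ satisfy $F(A_u)\ge-c$. By K\"onig's lemma there is an infinite sequence with $\varphi_2(A_u)\le c$ and $F(A_u)\ge-c$ for all $u$. By \eqref{FD} and \eqref{Dpos}, both $\varphi_2$ and $D$ are bounded on its initial blocks. By Lemma \ref{limit} it contains every initial block of every critical sequence, starting at an odd place. Hence \eqref{disc} is bounded.

For irrational $\rho$, Kesten's theorem with $\theta=0$ gives (i). For $\rho=p/q$ the sum over a period must vanish. So $q\alpha\in\Z$, which is (i).
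\end{proof}

\subsection{Parameters close to $1/2$}
\begin{proof}[Proof of Theorem \ref{t5}(i)]
Define $\gamma$ and $\vartheta$ by the stated formulas. In our range $1.38629<\omega<1.38633$, so $0.587<\gamma<0.588$ and $0.4<\vartheta<0.402$. Put $P'=(4+\vartheta,4+\vartheta)$. Define $\Delta$, $D$, $D^\circ$ and $\Gamma_\pm$ with $P'$ and $W(P')$ in place of $P_\lambda$ and $\kappa_2$.

The construction of Section \ref{two} has $p=0$, $q=1$, $U=(4,4)$ and $V=(5,5)$. Since $\Lambda(a,a)=2\log\xi_a$ for integer $a$, our choice of $\gamma$ and $\vartheta$ gives \eqref{zero}. Lemma \ref{cycle} and the first inequality of Lemma \ref{charge} use \eqref{zero} but not the inequality $\Delta\ge0$, so they apply.

By \eqref{kl}, the block $Z=(U^n,X,V^n,Y)$ may be taken to consist, cyclically, of $2n+1$ fours and $2n+1$ fives, with $s(Z)=\pm1$. Thus
$$
S(Z)=\frac\omega2\cdot9(2n+1)\pm\frac{w_1-w_2}2 .
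$$
The matrix $\left(\begin{smallmatrix}a&1\\1&0\end{smallmatrix}\right)$ is symmetric, with leading eigenvector $(\xi_a,1)$. The angle $\delta$ between these vectors for $a=4$ and $a=5$ satisfies $2\delta=\arctan\frac12-\arctan\frac25=\arctan\frac1{12}$. Taking the trace, we find $\mu(Z)\sim(\xi_4\xi_5)^{2n+1}\cos^2\delta$. So Lemma \ref{cycle} gives
$$
\Gamma_\pm=2\log\frac{2\sqrt{145}}{12+\sqrt{145}}\pm\frac\gamma2(w_1-w_2).
$$
The first term exceeds $0.00345$. Since $|w_1-w_2|<0.01161$, the second is less than $0.00342$ in absolute value. Hence $\Gamma>0$, and $\Delta\ge0$ by Lemma \ref{charge}. Consequently $\Lambda(P)\ge W(P)$ implies $W(P)\le W(P')$. As $\Lambda(P')=W(P')$, we conclude that $P'=P_\lambda$. The formula for $K_2$ follows.
\end{proof}

\subsection{The golden and the extreme parameters}
\begin{proof}[Proof of Theorem \ref{t5}(ii)]
We show that $\alpha$ is an integer for $\lambda=\Phi^{-1}$ and for small $\lambda$. For $1-\lambda$ the same argument, with the parities exchanged, shows that $\beta$ is an integer. Then $\alpha=\beta+\rho\in\Z+\rho\Z$.

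Let $\lambda=\Phi^{-1}$. Then $e^{2W}=\Phi^{\alpha+2\beta}$, and $z_2=z_1^2/(2z_1+1)$ in Lemma \ref{crit}. We have $\mu(7,3)^2>526>\Phi^{13}$. On the line $\alpha+2\beta=15$, inequality \eqref{crude} gives $e^\Lambda<33<\Phi^{15/2}$. By concavity, $13\le\alpha+2\beta<15$ at $P_\lambda$.

If $\alpha>7$, then $\beta<4$. Apply Lemma \ref{crit}(ii) at elements equal to $\lceil\alpha\rceil$ and to $\fl\beta$. It gives $z_1\ge7+\frac25$ and $z_2\le3+\frac27$. But the first inequality implies $z_2>3.4$. If $\alpha<7$, then $\beta>3$. The elements $\fl\alpha$ and $\lceil\beta\rceil$ give $z_1\le6+\frac23$ and $z_2\ge3+\frac14$. But now the first inequality implies $z_2<3.2$. Hence $\alpha=7$.

Let $\lambda$ be small, so that $w_1$ is large and $w_2$ is small. Suppose that $\alpha>1$. Lemma \ref{crit}(ii) gives $z_1\ge1$, that is, $\gamma w_1\le2\log2$. It also gives
$$
\beta+2\ge z_2\ge\frac2{\gamma w_2}-\frac12\ge\frac{w_1}{w_2\log2}-\frac12 .
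$$
Hence $\kappa_2\ge\frac12(1+1/\log2)w_1-\frac54w_2>\frac65w_1$. Since $w_2\ge e^{-w_1}$, inequality \eqref{crude} yields $e^{\kappa_2}\le\kappa_2^2e^{5\kappa_2/6}+4$. This is false for large $\kappa_2$. So $\alpha=1$.
\end{proof}

\end{document}
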